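\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Run}{Run}
\DeclareMathOperator{\Gal}{Gal}

\title{Positroid flag matroids and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
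We show that full flags of positroids are as hard to represent as arbitrary matroids. For every system of polynomial equations over the integers there is a full positroid flag matroid that is representable over an infinite field exactly when the system has a solution there. Representability over the reals is $\exists\mathbb R$-hard, and every reduced singularity defined over the prime field occurs on a reduced realization space. This answers a question of Benedetti and Knauer. The same statements hold for intersections of cyclically shifted Schubert cells in the flag variety, whose analogues in the Grassmannian are smooth and irreducible.

Four constituents already encode the solvability of any system. Two do not: whether a quotient of positroids is representable over an infinite field depends only on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

By the universality theorem of Mn\"ev~\cite{Mn}, finding a representation of a matroid is as hard as solving an arbitrary system of polynomial equations. The \emph{positroids} of Postnikov~\cite{Po} are a large class in which this difficulty disappears. A positroid is determined by the ranks of the cyclic intervals of its ground set~\cite{Oh}, and it is representable over every infinite field. Its realization space is open in an intersection of cyclically shifted Schubert cells of the Grassmannian, and Knutson, Lam and Speyer~\cite{KLS} showed that these intersections are smooth and irreducible.

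Much recent work asks which of these properties survive in the flag variety. The combinatorial object there is a \emph{positroid flag matroid} (PFM), a sequence of positroids in which each is a quotient of the next. Their study was proposed by Oh~\cite{Oh}; see~\cite{BCT,CF,RY} for results on quotients of positroids. Benedetti and Knauer~\cite{BK} proved that every full flag of lattice path matroids is represented by a point of the nonnegative flag variety. Boretsky, Eur and Williams~\cite{BEW} reached the same conclusion for positroids of consecutive ranks whose positive orientations form an oriented flag matroid. A general PFM has no nonnegative representation, and the following was left open at the end of~\cite[Section~2]{BK}:
\begin{quote}
If signs are ignored, is every full PFM represented by some flag of subspaces?
\end{quote}

A six-element example shows that the answer is no (Example~\ref{ex:six}). The purpose of this paper is to determine how far the statement is from being true. Our main result, Theorem~\ref{thm:main}, attaches to each simple matroid $N$ of rank three a full PFM of polynomial size that is representable over the same infinite fields as $N$. Its reduced realization space exhibits all singularities of that of $N$. Hence full PFMs are universal (Corollary~\ref{cor:univ}). For instance, some are representable over $\mathbb C$ but not over $\mathbb R$, some over $\mathbb R$ but not over $\mathbb Q$, and some in one prescribed characteristic only. Deciding representability over $\mathbb R$ is $\exists\mathbb R$-hard (Corollary~\ref{cor:hard}). All of this also holds for the intersections of cyclically shifted Schubert cells in the flag variety, in complete contrast with~\cite{KLS}.

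We then ask how many constituents are needed. Four are enough (Proposition~\ref{prop:four}). On the other hand, our second result, Theorem~\ref{thm:two}, says that a single quotient of positroids that is representable over some field is representable over every infinite field of the same characteristic.

Non-representable flag matroids with representable constituents are well known, see~\cite[Section~1.7.5]{BGW}. Corey and Luber~\cite[Proposition~6.2]{CL} transfer Mn\"ev's theorem to full flag matroids by using an arbitrary matroid as one constituent, which is not possible here. Billey and Vakil~\cite{BV} found pathologies in the tables of intersection dimensions of four or more flags, whereas for three flags all permutation arrays are realizable by~\cite{SSV}. Our conditions involve only three flags, a variable one and two opposite coordinate flags, but they record sums as well as intersections.

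The main obstacle is that conditions on intervals are planar in nature: they relate neighbours only. A similar restriction, to string graphs, arises in Schmiermann's study of incidence schemes~\cite{Sc}. In Section~\ref{sec:programs} we remove it by a construction in the projective plane that exchanges two neighbouring points. Section~\ref{sec:galleries} turns such constructions into closed sequences of flags, using Deodhar's parametrization~\cite{De}. Section~\ref{sec:pfm} turns these into PFMs. The three steps are combined in Section~\ref{sec:main}, and Section~\ref{sec:few} treats flags with few constituents. We close with some questions.

\section{Preliminaries}

\subsection{Matroids and positroids}

Let $K$ be a field. A subspace $V\subseteq K^n$ \emph{represents} the matroid on $[n]$ with rank function
\[
r_V(S)=\dim V-\dim\{v\in V: v|_S=0\}.
\]
We count $\emptyset$ and $[n]$ among the cyclic intervals of $[n]$. A \emph{positroid} is a matroid represented by a real subspace with nonnegative Pl\"ucker coordinates. We only use the following description.

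\begin{theorem}[{\cite[Theorem 6]{Oh}}]\label{thm:oh}
A matroid of rank $k$ on $[n]$ with rank function $r$ is a positroid if and only if every $k$-set $B$ that satisfies $|B\cap I|\le r(I)$ for all cyclic intervals $I$ is a basis.
\end{theorem}

The \emph{truncations} and \emph{elongations} of a matroid have the rank functions $\min(r(S),j)$ and $\min(r(S)+j,|S|)$. Over an infinite field they are represented by generic subspaces contained in, respectively containing, a given representation.

\begin{lemma}\label{lem:arc}
Suppose that the rank function of a matroid has the form
\[
r(S)=\min_I\bigl(f(I)+|S\setminus I|\bigr),
\]
where $I$ runs over some family of cyclic intervals. Then the matroid, its truncations and its elongations are positroids.
\end{lemma}
\begin{proof}
We have $r(I)\le f(I)$ for $I$ in the family. So a set $B$ as in Theorem~\ref{thm:oh} satisfies $f(I)+|B\setminus I|\ge |B|$ for all these $I$, and is independent. Truncations and elongations have rank functions of the same form, with an extra term for $I=[n]$ or $I=\emptyset$.
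\end{proof}

We will apply the universality theorem in Lafforgue's version.

\begin{theorem}[{\cite{Mn}, \cite[Th\'eor\`eme I.14]{La}}]\label{thm:mnev}
Let $Y$ be an affine scheme of finite type over $\Z$. There are a simple matroid $N$ of rank three and an open subscheme $O\subseteq Y\times\mathbb A^s$, surjecting onto $Y$, such that $O$ is isomorphic to the scheme of representations of $N$ in $\mathbb P^2$ modulo $\mathrm{PGL}_3$.
\end{theorem}

\subsection{Quotients and flag matroids}

Let $M'$ and $M$ be matroids on $[n]$ with rank functions $r'$ and $r$. Then $M'$ is a \emph{quotient} of $M$, written $M'\le_Q M$, if $r-r'$ is nondecreasing. Equivalently, every flat of $M'$ is a flat of $M$~\cite[Proposition~7.4.7]{Br}. A \emph{flag matroid} $\cF$ is a sequence of distinct matroids, its \emph{constituents}, each a quotient of the next. It is \emph{full} if all ranks $0,\dots,n$ occur, and it is a \emph{PFM} if all constituents are positroids. This is the terminology of~\cite{BK}; the flag positroids of~\cite{BEW} are representable by definition.

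The \emph{realization space} $\cR_K(\cF)$ consists of the flags in $K^n$ whose members represent the constituents. The \emph{cyclic stratum} $\cC_K(\cF)$ consists of the flags whose members have the correct ranks on all cyclic intervals. The ranks of the intervals starting at a fixed element specify a Schubert cell, so $\cC_K(\cF)$ is an intersection of $n$ cyclically shifted Schubert cells. If $\cF$ is a PFM, then by Theorem~\ref{thm:oh} the Pl\"ucker coordinates of all nonbases vanish on $\cC_K(\cF)$. Hence $\cR_K(\cF)$ is open in $\cC_K(\cF)$. Whenever such sets are treated as varieties, they carry the reduced structure and may be reducible.

\begin{example}\label{ex:six}
On $[6]$, let $M_2$ have rank two and parallel classes $12,34,56$. Let $M_4$ have rank four and nonbases $1234,3456$. For the other ranks $k$ let $M_k$ be uniform. Comparing flats and using Lemma~\ref{lem:arc}, we see that this is a full PFM.

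A representation gives six points of $\mathbb P^3$ representing $M_4$ and a line $Z$ such that projecting from $Z$ yields $M_2$. Thus $Z$ meets each of the lines $12$, $34$, $56$ in one point. It does not lie in the plane $1234$, since $1$ and $3$ are not parallel in $M_2$. So it meets $12$ and $34$ in the same point. The same holds for $34$ and $56$. Then the lines $12$ and $56$ meet, although $1256$ is a basis. Hence there is no representation over any field.

A non-representable flag matroid on six elements already appears in~\cite[Section~5]{BEZ}, and we claim no novelty for this kind of obstruction.
\end{example}

\section{Exchanging points in the plane}\label{sec:programs}

We begin with a way of describing point configurations in which only consecutive points can be compared. A \emph{word} is a sequence of distinct symbols, called letters, and a \emph{factor} is a nonempty block of consecutive letters.

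\begin{definition}
A \emph{program} is a finite list of instructions acting on a word that is initially empty. An instruction inserts a new letter at a specified place, deletes a specified letter, or is a \emph{test}. A test specifies a factor of the current word and \emph{marks} its first or its last letter.

A \emph{run} over $K$ assigns a vector of $K^3$ to every letter that is ever inserted, so that in each test the marked vector is not in the span of the other vectors of the factor.
\end{definition}

We follow every insertion by the test of the new letter alone. All vectors are then nonzero. We regard them as points of $\mathbb P^2$, and equality in this section means equality of points. The line through distinct points $x,y$ is denoted by $\overline{xy}$. The following routines act on a factor and leave the rest of the word alone.

\begin{itemize}
\item \emph{Checks.} For adjacent letters, $x\ne y$ is a test. To check that a factor is collinear, insert $h$ before it, test that $h$ is not in its span, and delete $h$. To check $x=y$ for adjacent letters, form $h'\,h\,x\,y$, test $h\notin\spn(x,y)$ and $h'\notin\spn(h,x,y)$, and delete $h,h'$.
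\item \emph{Copying} $x$. Insert a letter next to $x$ and check that it equals $x$. We give it the same name.
\item \emph{$o$ passes $x$.} From $o\,x$ form $x'\,o\,x$. Check that $x'\ne o$, that $o\neq x$, and that the three points are collinear. Then delete $x$. The result is $x'\,o$, where $x'$ is any point of $\overline{ox}$ other than $o$. We also use the mirror image, which turns $x\,o$ into $o\,x'$.
\item \emph{Projecting} $y_1\dots y_k$. Insert $o$ on the left, test $o\notin\spn(y_1,\dots,y_k)$, and let $o$ pass all $y_i$. This gives $y_1'\dots y_k'\,o$. Test $o\notin\spn(y'_1,\dots,y'_k)$ and delete $o$.
\end{itemize}
If $o\notin\spn(y_i,y_j)$, then $y_i=y_j$ exactly when $\overline{oy_i}=\overline{oy_j}$. Hence after a projection $y_i'=y_j'$ holds if and only if $y_i=y_j$.

The next lemma is the heart of the paper. It imposes two equalities that cross each other.

\begin{lemma}\label{lem:cross}
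There is a routine that erases a factor $a\,b\,c\,d$ and that, over any field, can be carried out if and only if $a=c\ne b=d$.
\end{lemma}
\begin{proof}
First check that $a\,b\,c\,d$ is collinear and that $c\ne d$. Then proceed as follows. The right column shows the factor after each step.
\[
\begin{array}{rll}
1.&\text{insert $x$ after $a$; test $x\notin\spn(b,c,d)$; copy $x$}& a\,x\,x\,b\,c\,d\\
2.&\text{$x$ passes $b$, giving $b'$; copy $b'$}& a\,x\,b'\,b'\,x\,c\,d\\
3.&\text{$a$ passes $x$ and $b'$}& y_1\,y_2\,a\,b'\,x\,c\,d\\
4.&\text{$c$ passes $x$; check that $a\,b'\,c$ is collinear}& y_1\,y_2\,a\,b'\,c\,x'\,d\\
5.&\text{$c$ passes $x'$}& y_1\,y_2\,a\,b'\,x''\,c\,d\\
6.&\text{$x''$ passes $b'$, giving $b''$; copy $b''$}& y_1\,y_2\,a\,x''\,b''\,b''\,c\,d\\
7.&\text{$a$ passes $x''$ and $b''$; test $a\notin\spn(y_1,\dots,y_4)$}& y_1\,y_2\,y_3\,y_4\,a\,b''\,c\,d\\
8.&\text{check that $a\,b''\,c\,d$ is collinear; project $y_1\dots y_4$ twice}& z_1\,z_2\,z_3\,z_4\,a\,b''\,c\,d
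\end{array}
\]
Finally check $z_4=a$, $z_3=b''$, $z_2=c$ and $z_1=d$ in this order, deleting each pair after its check.

Suppose that the routine can be carried out. The line $\ell=\overline{cd}$ contains $a,b,b''$ but not $x$. The points $y_1,\dots,y_4$ lie on $\overline{ax}$, $\overline{ab'}$, $\overline{ax''}$ and $\overline{ab''}=\ell$, respectively. By the test in step~7, two of these points coincide exactly when their lines do. The final checks therefore give
\begin{equation}\label{eq:cross}
a=c\iff b'\in\ell,\qquad\qquad b''=d\iff \overline{ax}=\overline{ax''}.
\end{equation}
If $a\ne c$, then step~4 puts $b'$ on $\overline{ac}=\ell$, which contradicts~\eqref{eq:cross}. So $a=c$, and $b'\in\ell$ by~\eqref{eq:cross}. Since $b'$ also lies on $\overline{xb}\ne\ell$, we get $b'=b$. By steps~4 and~5, $x''$ is a point of $\overline{cx}=\overline{ax}$ other than $a$. Hence $x''\notin\ell$, and $b''=d$ by~\eqref{eq:cross}. Finally, $b''$ lies on both $\overline{x''b'}$ and $\ell$, so $b''=b'$. Thus $b=d$.

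Conversely, let $a=c\ne b=d$, and choose representing vectors so that $a,b,x$ is a basis. Take $x'=x''=x$, $b'=b''=b$ and $(y_1,\dots,y_4)=(x,b,x,b)$. Projecting from $a+b$ we can reach $(x,a,x,a)$, and projecting this from $b+x$ we can reach $(b,a,b,a)$. All tests are then satisfied.
\end{proof}

\begin{proposition}\label{prop:program}
Let $N$ be a simple matroid of rank three on $[\nu]$. There is a program $\Pi_N$ with $O(\nu^4)$ instructions such that, over every field, the restrictions of its runs to the first $\nu$ letters inserted are exactly the representations of $N$ by vectors of $K^3$.
\end{proposition}
\begin{proof}
We can \emph{exchange} two adjacent letters $x\,y$. Insert a letter on each side and copy both, to get $a\,a\,x\,y\,d\,d$. Then apply Lemma~\ref{lem:cross} to the middle four letters. This is possible exactly when $x\ne y$, $a=y$ and $d=x$, and it leaves the two points in reverse order.

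The program inserts $\nu$ letters. Using exchanges, it brings each pair of points together and checks that they are distinct. It then brings each triple $x\,y\,z$ together. It checks collinearity if the triple is dependent in $N$, and it tests $x\notin\spn(y,z)$ otherwise.
\end{proof}

We now write a program as a matrix condition. Number its tests $1,\dots,p$ in the order of execution. Number its letters $1,\dots,q$ so that every word that occurs is increasing. Such an order is obtained by placing each new letter directly after its left neighbour, or first if it has none.

Let $I_j\subseteq[p]$ be the nonempty interval of tests during which letter $j$ is present. Let $J_i\subseteq[q]$ be the interval from the first to the last letter of test $i$. Letter $j$ takes part in test $i$ exactly when $i\in I_j$ and $j\in J_i$, and then we call the pair $(i,j)$ \emph{active}. If $j$ is the marked letter of test $i$, we call the pair \emph{marked}.

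Let $\Run(\Pi)$ be the variety of pairs of matrices $\lambda\in K^{p\times3}$, $\mu\in K^{3\times q}$ such that
\begin{equation}\label{eq:run}
(\lambda\mu)_{ij}\ne0\ \text{ for marked pairs},\qquad (\lambda\mu)_{ij}=0\ \text{ for all other active pairs}.
\end{equation}
A test is satisfied if and only if some linear form witnesses it. So the columns of $\mu$ form a run if and only if $(\lambda,\mu)\in\Run(\Pi)$ for some $\lambda$.

\section{Closed galleries of flags}\label{sec:galleries}

Let $G_k=\spn(e_1,\dots,e_k)\subseteq K^m$. Let $U$ be the group of unipotent upper triangular matrices, and let $E_{xy}$ be the matrix units. For a permutation $w=(w_1,\dots,w_m)$, let $G^w$ be the flag with $G^w_d=\spn(e_{w_1},\dots,e_{w_d})$. A full flag $F$ has \emph{position} $w$ if
\[
\dim(F_d\cap G_k)=|\{w_1,\dots,w_d\}\cap[k]|\quad\text{for all } d,k.
\]
Equivalently, $F=gG^w$ for some $g\in U$.

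\begin{definition}
A \emph{schedule} $\Sigma$ consists of permutations $w^t$ of $[m]$ and numbers $d_t\in[m-1]$, for $t\in\Z/L$, subject to the following rule. Let $x,y$ be the entries of $w^{t-1}$ in places $d_t,d_t+1$. Either $w^t$ arises by exchanging them, and step $t$ is a \emph{crossing}, or $x>y$ and $w^t=w^{t-1}$, and step $t$ is a \emph{bounce}.

A \emph{gallery} for $\Sigma$ is a family of flags $F^t$ of position $w^t$, for $t\in\Z/L$, such that $F^{t-1}_d\ne F^t_d$ holds exactly for $d=d_t$. The variety of galleries is $\Gal(\Sigma)$.
\end{definition}

With $x,y$ as above, we attach to step $t$ the matrix
\[
\gamma_t=\begin{cases}
1&\text{for a crossing with }x>y,\\
1+\theta_tE_{xy},\quad \theta_t\in K,&\text{for a crossing with }x<y,\\
1+\theta_tE_{yx},\quad \theta_t\in K^*,&\text{for a bounce.}
\end{cases}
\]
The following computation goes back to Deodhar~\cite{De}.

\begin{lemma}\label{lem:step}
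If $F^{t-1}=gG^{w^{t-1}}$ with $g\in U$, then the possible flags $F^t$ are the flags $g\gamma_tG^{w^t}$, each obtained once. If $w^0=(m,\dots,1)$, then $\Gal(\Sigma)$ is isomorphic to the product of $U$ with the variety of parameters satisfying $\gamma_1\cdots\gamma_L=1$.
\end{lemma}
\begin{proof}
We may assume $g=1$. Put $w=w^{t-1}$ and $d=d_t$, and let $w'$ arise from $w$ by exchanging $x$ and $y$. A flag that differs from $G^w$ exactly in dimension $d$ has $G^w_{d-1}+K(e_y+\theta e_x)$ as its $d$-th member, for a unique $\theta\in K$. If $x<y$, it equals $(1+\theta E_{xy})G^{w'}$. If $x>y$, it equals $G^{w'}$ for $\theta=0$ and $(1+\theta^{-1}E_{yx})G^w$ otherwise. The second claim follows since $U$ acts simply transitively on the flags of position $(m,\dots,1)$.
\end{proof}

Let $\Pi$ be a program with $p$ tests and $q$ letters, and put $m=p+q+3$. We name the entries of $w^0=(m,\dots,1)$ by
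\[
w^0=(b_q,\dots,b_1,\ c_3,c_2,c_1,\ a_1,\dots,a_p).
\]
In an \emph{excursion} an entry crosses some entries next to it one by one, and then returns by the same crossings in reverse order. The schedule $\Sigma_\Pi$ has four phases. In a test with a single letter we regard that letter as the first one only.
\begin{itemize}
\item[I.] For $i=1,\dots,p$: move $a_i$ to the left across $a_1,\dots,a_{i-1}$. Then let it make an excursion across the $c$'s and all $b_j$ with $j<\min J_i$. If test $i$ marks its first letter, add a bounce with $b_{\min J_i}$ at the turning point.
\item[II.] For $j=1,\dots,q$: move $b_j$ to the right across $b_1,\dots,b_{j-1}$. Then let it make an excursion across the $c$'s and all $a_i$ with $i>\max I_j$.
\item[III.] For $i=p,\dots,1$: let $a_i$ make an excursion across the $c$'s and all $b_j$ with $j>\max J_i$. If test $i$ marks its last letter, add a bounce with $b_{\max J_i}$ at the turning point. Then move $a_i$ back across $a_{i-1},\dots,a_1$.
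\item[IV.] For $j=q,\dots,1$: let $b_j$ make an excursion across the $c$'s and all $a_i$ with $i<\min I_j$. Then move $b_j$ back across $b_{j-1},\dots,b_1$.
\end{itemize}
Phase I reverses the order of the $a$'s and phase III restores it. Phases II and IV do the same for the $b$'s. So each excursion does cross the nearest entries, and we end at $w^0$. Each excursion has at least six steps, whence $L\ge12(p+q)\ge4m$.

\begin{proposition}\label{prop:gallery}
Over every field, $\Gal(\Sigma_\Pi)$ is isomorphic to the product of $\Run(\Pi)$ with an affine space.
\end{proposition}
\begin{proof}
We solve $\gamma_1\cdots\gamma_L=1$ in block form, with blocks indexed by the $a$'s, the $c$'s and the $b$'s. Each pair of $a$'s carries exactly one parameter. If one of these is nonzero, take a nonzero one closest to the diagonal. It equals the corresponding entry of the product, a contradiction. So all of them vanish, and so do the parameters of pairs of $b$'s.

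The remaining factors have the form
\[
[\lambda,\mu,\xi]=\begin{pmatrix}1&\lambda&\xi\\0&1&\mu\\0&0&1\end{pmatrix},
\]
where row $a_i$ is indexed by $i$ and column $b_j$ by $j$. Within one phase they multiply by adding their entries. The four phases thus give $[\lambda,0,\xi_1]$, $[0,\mu,\xi_2]$, $[\lambda',0,\xi_3]$ and $[0,\mu',\xi_4]$, where the entries of $\lambda,\mu,\lambda',\mu'$ are independent free parameters. With $\xi=\xi_1+\dots+\xi_4$, the product is
\[
[\lambda+\lambda',\ \mu+\mu',\ \xi+\lambda\mu+(\lambda+\lambda')\mu'].
\]
It is the identity if and only if $\lambda'=-\lambda$, $\mu'=-\mu$ and $\xi=-\lambda\mu$.

The entries $a_i$ and $b_j$ cross at some time exactly when $(i,j)$ is not active. In that case $\xi_{ij}$ is a nonempty sum of free parameters, and the equation determines one of them. If $(i,j)$ is marked, then $\xi_{ij}$ is a single parameter in $K^*$. For all other active pairs $\xi_{ij}=0$. What remains is exactly~\eqref{eq:run}.
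\end{proof}

\section{PFMs from galleries}\label{sec:pfm}

In this section $\Sigma$ is any schedule with $L\ge4m$. We will build a full PFM from $\Sigma$, whether or not a gallery exists.

Let $A=\Z/L\times[m]$. For $(t,d)\in A$ consider the arcs of $\Z/L$ given by
\[
D_{t,d}=[t-(m-d),\,t+(m-d)],\qquad D'_{t,d}=D_{t-1,d}\cap D_{t,d}\quad(d<m).
\]
These are all the nonempty arcs with fewer than $2m$ elements, the $D_{t,d}$ of odd size and the $D'_{t,d}$ of even size. For $T\subseteq\Z/L$ put $A(T)=\{\alpha\in A:T\subseteq D_\alpha\}$. Then
\begin{equation}\label{eq:A}
A(D_{t,d})=\{(t',d'):|t-t'|\le d-d'\},\qquad A(D'_{t,d})=A(D_{t-1,d})\cup A(D_{t,d}).
\end{equation}
The second identity holds because an odd arc containing $D'_{t,d}$ contains one of its two neighbouring points.

Put $\overline T=\emptyset$ if $T=\emptyset$, and $\overline T=\Z/L$ if $A(T)=\emptyset$. Otherwise let $\overline T$ be the intersection of the $D_\alpha$ with $\alpha\in A(T)$. As $L\ge4m$, this is one of the arcs above. In all cases $T\subseteq\overline T$ and $A(\overline T)=A(T)$. Define
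\[
W(T)=\begin{cases}
[m]&\text{if }T=\emptyset,\\
\{w^t_1,\dots,w^t_d\}&\text{if }\overline T=D_{t,d},\text{ or if }\overline T=D'_{t,d}\text{ and }d\ne d_t,\\
\{w^t_1,\dots,w^t_{d+1}\}&\text{if }\overline T=D'_{t,d}\text{ and }d=d_t,\\
\emptyset&\text{if }A(T)=\emptyset,
\end{cases}
\]
and for $0\le k\le m$ let
\[
\delta_k(T)=|A(T)|-|W(T)\setminus[k]|.
\]

\begin{lemma}\label{lem:linear}
Given a gallery, choose $z_{t,d}\in F^t_d\setminus F^t_{d-1}$ and put
\[
P_k=\Bigl\{c\in K^A:\sum_\alpha c_\alpha z_\alpha\in G_k\Bigr\}.
\]
Then $\dim(P_k\cap K^{A(T)})=\delta_k(T)$ for all $k$ and $T$. If $s\in T$, this only requires the gallery condition at the steps within the window $[s-m+1,s+m-1]$. If $T=\emptyset$, it requires it at no step.
\end{lemma}
\begin{proof}
Consecutive flags differ in one member, so $F^{t\pm1}_d\subseteq F^t_{d+1}$. Hence $F^{t'}_{d'}\subseteq F^t_d$ whenever $|t-t'|\le d-d'$. By~\eqref{eq:A}, the $z_\alpha$ with $\alpha\in A(T)$ span $F^t_d$ if $\overline T=D_{t,d}$, and they span $F^{t-1}_d+F^t_d$ if $\overline T=D'_{t,d}$. The latter space is $F^t_{d+1}$ for $d=d_t$ and $F^t_d$ otherwise. In all four cases of the definition of $W(T)$, the span therefore has dimension $|W(T)\setminus[k]|$ modulo $G_k$. This gives the formula. The times of all elements of $A(T)$ lie in the window around any $s\in T$, and no other flags were used.
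\end{proof}

\begin{lemma}\label{lem:delta}
For every such schedule the functions $\delta_k$ are nonnegative and nonincreasing, and for $k\le l$ we have
\[
\delta_l(T_1)+\delta_k(T_2)\le\delta_k(T_1\cup T_2)+\delta_l(T_1\cap T_2).
\]
\end{lemma}
\begin{proof}
Choose two points of $\Z/L$ so that each nonempty set among $T_1$, $T_2$, $T_1\cup T_2$, $T_1\cap T_2$ contains one of them. Their windows contain at most $4m-4<L$ steps, so some step lies in neither. By Lemma~\ref{lem:step} there are flags over $\mathbb Q$ of the correct positions that satisfy the gallery condition at all other steps. Lemma~\ref{lem:linear} applies to them and to our four sets.

Nonnegativity and monotonicity follow at once. The spaces $P_l\cap\mathbb Q^{A(T_1)}$ and $P_k\cap\mathbb Q^{A(T_2)}$ intersect in $P_k\cap\mathbb Q^{A(T_1\cup T_2)}$, and their sum lies in $P_l\cap\mathbb Q^{A(T_1\cap T_2)}$. This gives the inequality.
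\end{proof}

Our ground set is $\Omega=\Z/L\times[mL]$, ordered lexicographically. For $T\subseteq\Z/L$ write $\widehat T=T\times[mL]$. Following the usual way of inducing a matroid from a submodular function, we set
\[
r_k(S)=\min_{T\subseteq\Z/L}\bigl(\delta_k(\emptyset)-\delta_k(T)+|S\setminus\widehat T|\bigr)\qquad(S\subseteq\Omega).
\]

\begin{lemma}\label{lem:flag}
Each $r_k$ is the rank function of a positroid $M_k$ of rank $mL-m+k$, and $r_k(\widehat T)=\delta_k(\emptyset)-\delta_k(T)$. Together with the truncations of $M_0$ and the elongations of $M_m$, the matroids $M_0,\dots,M_m$ form a full PFM $\cF(\Sigma)$.
\end{lemma}
\begin{proof}
Clearly $r_k(\emptyset)=0$, and adding an element raises $r_k$ by $0$ or $1$. Let $k\le l$, and let $T_1$ and $T_2$ attain $r_l(S_1)$ and $r_k(S_2)$. Element by element one checks that
\[
|(S_1\cup S_2)\setminus(\widehat T_1\cup\widehat T_2)|+|(S_1\cap S_2)\setminus(\widehat T_1\cap\widehat T_2)|\le|S_1\setminus\widehat T_1|+|S_2\setminus\widehat T_2|.
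\]
With Lemma~\ref{lem:delta} this gives
\[
r_k(S_1\cup S_2)+r_l(S_1\cap S_2)\le r_l(S_1)+r_k(S_2).
\]
For $k=l$ this is submodularity, so $M_k$ is a matroid. For $S_2\subseteq S_1$ it says that $M_k\le_QM_l$.

In the minimum defining $r_k(\widehat T)$, a set that does not contain $T$ costs at least $mL\ge\delta_k(\emptyset)$. Among the other sets, $T$ itself is cheapest. This gives $r_k(\widehat T)$, and $T=\Z/L$ gives the rank of $M_k$. Finally, replacing $T$ by $\overline T$ never increases a term of the minimum. So Lemma~\ref{lem:arc} applies.
\end{proof}

\begin{proposition}\label{prop:pfm}
Let $K$ be a field.
\begin{itemize}
\item[(a)] Subspaces $V_0\subset\dots\subset V_m\subseteq K^\Omega$ that have the ranks of $M_0,\dots,M_m$ on all cyclic intervals give rise to a gallery for $\Sigma$.
\item[(b)] If $K$ is infinite, every gallery for $\Sigma$ gives rise to a representation of $\cF(\Sigma)$.
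\end{itemize}
\end{proposition}
\begin{proof}
(a) Choose a linear map $\varphi\colon V_m\to K^m$ with kernel $V_0$ and $\varphi(V_k)=G_k$. For an arc $T$, let $V(T)$ consist of the vectors of $V_m$ that vanish on $\widehat T$. By Lemma~\ref{lem:flag} we have $\dim(V(T)\cap V_k)=\delta_k(T)$. Hence $\dim V(T)=|A(T)|$, and $\varphi(V(T))$ has dimension $|W(T)\setminus[k]|$ modulo $G_k$. So the spaces $F^t_d=\varphi(V(D_{t,d}))$ form a flag $F^t$ of position $w^t$.

The spaces $V(D_{t-1,d})$ and $V(D_{t,d})$ lie in $V(D'_{t,d})$. Their intersection is $V(D_{t-1,d}\cup D_{t,d})$, which has dimension $|A(D_{t-1,d})\cap A(D_{t,d})|$. By~\eqref{eq:A} their sum is all of $V(D'_{t,d})$. Thus $F^{t-1}_d+F^t_d$ has dimension $|W(D'_{t,d})|$, which exceeds $d$ exactly for $d=d_t$.

(b) Take $z_\alpha$ and $P_k$ as in Lemma~\ref{lem:linear}. Let $y_\alpha\in K^\Omega$, for $\alpha\in A$, be generic subject to vanishing on $\widehat D_\alpha$. Put
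\[
V_k=\Bigl\{\sum_\alpha c_\alpha y_\alpha: c\in P_k\Bigr\}.
\]
The coordinate $(t,s)\in\Omega$, pulled back to $P_k$, is a generic element of the space $H_t\subseteq P_k^*$ spanned by the forms $c_\alpha$ with $t\notin D_\alpha$. The annihilator of $\sum_{t\in T}H_t$ is $P_k\cap K^{A(T)}$, so this sum has dimension $\delta_k(\emptyset)-\delta_k(T)$.

By Rado's theorem~\cite{Ra} (see also~\cite{Lo}), generic vectors chosen from subspaces $H_e$, $e\in S$, have rank $\min_{S'\subseteq S}(\dim\sum_{e\in S'}H_e+|S\setminus S'|)$. Here this number is $r_k(S)$. So $V_k$ represents $M_k$. Now complete the flag generically.
\end{proof}

\section{On a question of Benedetti and Knauer}\label{sec:main}

For varieties $X,Y$ over an algebraically closed field, we say that $X$ \emph{has all singularities of} $Y$ if some variety has a smooth morphism to $X$ and a smooth surjective morphism to $Y$. Taking fibre products shows that this relation is transitive. We write $\cR_K(N)\subseteq(K^3)^\nu$ for the variety of representations of a matroid $N$ of rank three on $[\nu]$.

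\begin{theorem}\label{thm:main}
Given a simple matroid $N$ of rank three, one can compute in polynomial time the ranks of the cyclic intervals in a full PFM $\cF_N$ with the following properties. For every infinite field $K$ the following are equivalent:
\begin{itemize}
\item[(i)] $N$ is representable over $K$,
\item[(ii)] $\cF_N$ is representable over $K$,
\item[(iii)] the cyclic stratum $\cC_K(\cF_N)$ is nonempty.
\end{itemize}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) hold over all fields. If $K$ is algebraically closed, then $\cR_K(\cF_N)$ and $\cC_K(\cF_N)$ have all singularities of $\cR_K(N)$.
\end{theorem}
\begin{proof}
Let $\Pi=\Pi_N$, $\Sigma=\Sigma_\Pi$ and $\cF_N=\cF(\Sigma)$. The numbers $m$, $L$ and $|\Omega|=mL^2$ are polynomial in $\nu$. The minimum defining $r_k$ can be taken over arcs, so it is computable in polynomial time.

The implication (i)$\Rightarrow$(ii) follows from Propositions~\ref{prop:program}, \ref{prop:gallery} and~\ref{prop:pfm}(b). The implication (ii)$\Rightarrow$(iii) is trivial. The implication (iii)$\Rightarrow$(i) follows from Propositions~\ref{prop:pfm}(a), \ref{prop:gallery} and~\ref{prop:program}.

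Now let $K$ be algebraically closed. We show that each variety in the list
\[
\cR_K(N),\quad\Run(\Pi),\quad\Gal(\Sigma),\quad\cR_K(M_0,\dots,M_m),\quad\cR_K(\cF_N),\quad\cC_K(\cF_N)
\]
has all singularities of the preceding one.

\emph{Runs.} We obtain $\Run(\Pi)$ from $\cR_K(N)$ by adding in turn the data of each initial test, exchange and check in the proof of Proposition~\ref{prop:program}. These data are the new vectors and the rows of $\lambda$. Their possible values form a nonempty variety that depends $\mathrm{GL}_3$-equivariantly on one, two or three linearly independent input vectors. (For a collinearity check, the first two points serve as input.) The group $\mathrm{GL}_3$ acts transitively on such inputs, with Zariski local sections. So each addition is a Zariski locally trivial fibration. Keeping only the smooth locus of each fibre, we get an open subset of $\Run(\Pi)$ that is smooth and surjective over $\cR_K(N)$.

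\emph{Galleries.} This is Proposition~\ref{prop:gallery}.

\emph{Partial flags.} Let $X$ be the variety of galleries together with vectors $z_\alpha$ and $y_\alpha$ as in the proof of Proposition~\ref{prop:pfm}(b), such that each $V_k$ represents $M_k$. The generic ranks are the largest possible ones, so this is an open condition. Hence $X$ is open in a vector bundle over $\Gal(\Sigma)$, and it meets every fibre.

A point of $X$ can equally be described by a point $(V_k)$ of $\cR_K(M_0,\dots,M_m)$, a map $\varphi$ as in the proof of Proposition~\ref{prop:pfm}(a), and vectors $y_\alpha\in V(D_\alpha)$. These are subject to the open conditions that the $y_\alpha$ form a basis of $V_m$ and that $\varphi(y_{t,d})\notin F^t_{d-1}$. The two descriptions are related by $z_\alpha=\varphi(y_\alpha)$, and in both of them $F^t_d=\spn(z_{t,1},\dots,z_{t,d})$. The maps $\varphi$ form a torsor under the invertible upper triangular matrices, and the spaces $V(D_\alpha)$ have constant dimension. So $X$ is smooth over $\cR_K(M_0,\dots,M_m)$ as well.

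\emph{Full flags.} The variety $\cR_K(\cF_N)$ is open in a bundle of flag varieties over $\cR_K(M_0,\dots,M_m)$, and it meets every fibre. It is also open in $\cC_K(\cF_N)$.
\end{proof}

\begin{corollary}\label{cor:univ}
Let $Y$ be an affine scheme of finite type over $\Z$. There is a full PFM that is representable over an infinite field $K$ if and only if $Y(K)\ne\emptyset$. Its cyclic stratum is nonempty over the same infinite fields. For algebraically closed $K$, its realization space and its cyclic stratum have all singularities of $(Y_K)_{\mathrm{red}}$.
\end{corollary}
\begin{proof}
Take $N$ and $O$ from Theorem~\ref{thm:mnev}. The fibres of $O\to Y$ are nonempty open subsets of affine spaces, so $O(K)\to Y(K)$ is onto for infinite $K$. Moreover $\cR_K(N)\to(Y_K)_{\mathrm{red}}$ is smooth and surjective. Now apply Theorem~\ref{thm:main}.
\end{proof}

The examples in the introduction come from the equations $x^2=-1$, $x^2=2$, and $\ell=0$ for a prime $\ell$. Kim, de Mesmay and Miltzow~\cite{KMM} proved that real representability of matroids of rank three is complete for the existential theory of the reals. Since the rank of a submatrix can be prescribed by an existential formula of polynomial size, we obtain the following.

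\begin{corollary}\label{cor:hard}
It is $\exists\mathbb R$-hard to decide whether a full PFM, given by the ranks of its cyclic intervals, is representable over $\mathbb R$. It is $\exists\mathbb R$-complete to decide whether $n$ given cyclically shifted Schubert cells in the variety of full flags of $\mathbb R^n$ have a common point.
\end{corollary}

\section{Flags with few constituents}\label{sec:few}

Most constituents of $\cF_N$ are not needed to recover $N$.

\begin{proposition}\label{prop:four}
If the four-term PFM $(M_0,M_p,M_{p+3},M_m)$ inside $\cF_N$ is representable over $K$, then so is $N$.
\end{proposition}
\begin{proof}
The proof of Proposition~\ref{prop:pfm}(a) still yields flags $F^t$ in $V_m/V_0$ that change exactly in dimension $d_t$. Each $F^t$ induces full flags on $V_p/V_0$, $V_{p+3}/V_p$ and $V_m/V_{p+3}$. The induced subspaces grow at the places where $w^t$ has an $a$, a $c$ and a $b$, respectively. Hence a step involving entries of different kinds changes none of the induced flags. A step involving two $a$'s changes exactly the corresponding member of the first induced flag, and similarly for two $b$'s and the third. The second induced flag is constant.

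Refine $V_0\subset V_p\subset V_{p+3}\subset V_m$ to a full reference flag of $V_m/V_0$. Use the first induced flag at the end of phase~I, a flag opposite to the second, and the third at the end of phase~II. At those moments the first and third induced flags have increasing positions, as $w^t$ prescribes. From there, in either direction of time, every step among the $a$'s or among the $b$'s acts on an increasing pair. By the proof of Lemma~\ref{lem:step}, such a step is necessarily a crossing.

So the three induced flags always have the positions given by the three subwords of $w^t$. It follows that $F^t$ has position $w^t$. We have found a gallery, and Propositions~\ref{prop:gallery} and~\ref{prop:program} apply.
\end{proof}

A single quotient of positroids need not be representable, as the pair $(M_2,M_4)$ of Example~\ref{ex:six} shows. However, it cannot distinguish $\mathbb Q$ from $\mathbb C$. The basis in the first step below is a form of the Birkhoff decomposition, and $f$ is a bounded affine permutation in the sense of~\cite{KLS}.

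\begin{theorem}\label{thm:two}
Let $M'\le_QM$ be positroids on $[n]$. If $(M',M)$ is representable over a field $K$, then it is representable over every infinite field of the same characteristic.
\end{theorem}
\begin{proof}
Let $V'\subset V$ be a representation, let $k=\dim V$, and let $K_0$ be the prime field. Call a pair $\widetilde V'\subset\widetilde V$ of the same dimensions \emph{admissible} if, for every cyclic interval $I$,
\[
\dim(\widetilde V\cap K^I)\ge\dim(V\cap K^I)\quad\text{and}\quad\dim(\widetilde V'\cap K^I)\ge\dim(V'\cap K^I).
\]
By Theorem~\ref{thm:oh}, the Pl\"ucker coordinates of all nonbases vanish on admissible pairs. We will construct a family of admissible pairs that contains $(V',V)$ and is parametrized over $K_0$ by an open subset of an affine space. The members that represent $(M',M)$ then form a nonempty open subset, which has points over every infinite extension of $K_0$. Below, ``nearby'' refers to a Zariski neighbourhood of the parameter giving $(V',V)$, defined by the nonvanishing of minors.

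\emph{Step 1: a basis.} Let $\cS$ be the space of finitely supported sequences $\Z\to K$, and let $\cS[i,j]$ consist of those supported in $[i,j]$. Let $\sigma$ be the shift by $n$, and let $\ev\colon\cS\to K^n$ sum over residue classes. The space $\cN=\ev^{-1}(V)$ contains $\ker\ev=(1-\sigma)\cS$.

For $s\in\Z$ let $f(s)$ be minimal such that some $y_s\in\cN\cap\cS[s,f(s)]$ has $s$-th entry $1$. Then $f(s)\le s+n$, and we may take $y_{s+n}=\sigma y_s$. Put $C[i,j]=\{s:i\le s,\ f(s)\le j\}$. Cancelling first entries one after another shows that the $y_s$ with $s\in C[i,j]$ form a basis of $\cN\cap\cS[i,j]$.

The isomorphism $h\colon\cS\to\cN$, $e_s\mapsto y_s$, commutes with $\sigma$. It therefore induces a surjection $K^n\to V$, whose kernel we call $Q$. Let $z\colon K^n\to V/V'$ be the composite with the quotient map, and put
\[
z_s=z(\ev e_s),\qquad\Phi^i_j=\spn\{z_s:s\in C[i,j]\}.
\]
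For $0\le j-i<n$ the map $\ev$ is injective on $\cS[i,j]$. So for the cyclic interval $I=[i,j]$ we have
\begin{equation}\label{eq:dims}
\dim(V\cap K^I)=|C[i,j]|,\qquad\dim(V'\cap K^I)=|C[i,j]|-\dim\Phi^i_j.
\end{equation}

\emph{Step 2: varying $z$ and $Q$.} The filtration $\Phi^i=(\Phi^i_j)_{j\in\Z}$ arises from $\Phi^{i+1}$ by adding $z_i$ to the terms with $j\ge f(i)$. Moreover $\Phi^1_j=\Phi^{n+1}_{j+n}$. Choose coordinates on $V/V'$ in which $\Phi^1$ and $\Phi^{n+1}$ are fixed by the group $B$ of invertible upper triangular matrices. Each $\Phi^i$ lies in the $B$-orbit of a unique filtration $\Psi^i$ by coordinate subspaces.

Put $g_{n+1}=1$. For $i=n,\dots,1$, assume that $\Phi^{i+1}=g_{i+1}\Psi^{i+1}$ with $g_{i+1}\in B$. Write $g_{i+1}^{-1}z_i=\theta_iv_i$, where $\theta_i$ is an invertible diagonal matrix and $v_i$ is a $0/1$-vector. Adding $v_i$ to the terms of $\Psi^{i+1}$ with $j\ge f(i)$ gives a filtration defined over $K_0$. It thus equals $u_i\Psi^i$ with $u_i\in B(K_0)$. So $\Phi^i=g_i\Psi^i$, where
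\[
z_i=g_{i+1}\theta_iv_i,\qquad g_i=g_{i+1}\theta_iu_i.
\]
Now keep the $v_i$ and $u_i$, and let the $\theta_i$ vary freely. The same formulas define $\tilde z_i$ and $\tilde g_i$, and the filtrations $\tilde g_i\Psi^i$ satisfy the same recursion. They still close up, because $B$ fixes $\Psi^1$. Extending the $\tilde z_i$ periodically, we obtain
\begin{equation}\label{eq:ztilde}
\dim\spn\{\tilde z_s:s\in C[i,j]\}\le\dim\Phi^i_j\qquad\text{for all }i,j.
\end{equation}
Nearby, the map $\tilde z$ is onto. So the subspaces $\widetilde Q\subseteq\ker\tilde z$ of dimension $n-k$ form a Grassmann bundle. A standard chart of this bundle that contains the original point is our parameter space.

\emph{Step 3: recovering the pair.} Let $\cT[i,j]=\spn\{e_s:s\in C[i,j]\}$ and $\cQ=\ev^{-1}(\widetilde Q)$. At the original point, $h$ maps $\cQ\cap\cT[i,j]$ onto $\ker\ev\cap\,\cS[i,j]$. By semicontinuity and periodicity, nearby we have
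\begin{equation}\label{eq:semi}
\dim(\cQ\cap\cT[i,j])\le j-i-n+1\qquad\text{for }n\le j-i\le2n.
\end{equation}
Since $|C[i,i+n]|=k+1$ and $\cQ$ has codimension $k$, the space $\cQ\cap\cT[i,i+n]$ is a line. At the original point it is spanned by $h^{-1}(e_i-e_{i+n})$. So nearby it contains a unique vector $\eta_i$ with $i$-th entry $1$. The map $\eta\colon\cS\to\cS$, $e_i\mapsto\eta_i$, is injective and commutes with $\sigma$. In the range of~\eqref{eq:semi}, the vectors $\eta_i,\dots,\eta_{j-n}$ form a basis of $\cQ\cap\cT[i,j]$.

The vector $e_s-e_{s+n}$ lies in $\cQ\cap\cT[s,f(s)+n]$. So it equals $\eta(\tilde y_s)$ for a unique $\tilde y_s\in\cS[s,f(s)]$, whose $s$-th entry is $1$. The map $\tilde h\colon e_s\mapsto\tilde y_s$ depends rationally over $K_0$ on the parameters, and it equals $h$ at the original point. From $\eta\tilde h=1-\sigma$ and the injectivity of $\eta$ we get $\tilde h\eta=1-\sigma$.

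Now pass to the maps induced on $K^n=\cS/(1-\sigma)\cS$, where $\tilde h\eta=0$. The image of $\eta$ lies in $\widetilde Q$. At the original point $\eta$ and $\tilde h$ have ranks $n-k$ and $k$. Hence nearby $\eta$ has image $\widetilde Q$ and $\tilde h$ has kernel $\widetilde Q$. Thus $\widetilde V=\tilde h(K^n)$ and $\widetilde V'=\tilde h(\ker\tilde z)$ have the correct dimensions.

For $0\le j-i<n$, the vectors $\ev\tilde y_s$ with $s\in C[i,j]$ are independent elements of $\widetilde V$ supported in $[i,j]$. A combination of them lies in $\widetilde V'$ if the same combination of the $\tilde z_s$ vanishes. By~\eqref{eq:dims} and~\eqref{eq:ztilde}, the pair is admissible.
\end{proof}

\section{Further remarks}

\subsection{Three constituents}
Proposition~\ref{prop:four} and Theorem~\ref{thm:two} leave one case undecided. Step~2 above relies on a pair of flags having finitely many relative positions, and this fails once a further subspace has to be tracked.

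\begin{question}
Is there a PFM with three constituents that is representable over $\mathbb C$ but not over $\mathbb Q$? Can the representability of a PFM with two constituents depend on the characteristic?
\end{question}

\subsection{Nilpotents}
The proof of Lemma~\ref{lem:cross} distinguishes the cases $a=c$ and $a\ne c$, so it does not apply over rings with nilpotent elements. For this reason our statements on singularities concern reduced varieties only.

\begin{question}
Does every singularity of finite type over $\Z$, reduced or not, occur on the realization scheme of a full PFM?
\end{question}

\end{document}
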